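\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fil}{\mathcal{F}}
\newcommand{\PD}{\mathcal{PD}}
\newcommand{\Leg}{\Lambda}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\com}{com}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Invariance and collapse for planar diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avdek's planar diagram algebra is a filtered generalization of the Chekanov--Eliashberg algebra for a Legendrian in $\R\times W$ which is divided into pieces. We show that its non-commutative differential need not square to zero. We repair it, keeping the same words and holomorphic disks, and prove stable tame invariance of the result for a finer filtration. We then determine at which word lengths the filtration can fail to collapse. For every link in standard $\R^{2n-1}$, the algebra retracts onto its second filtered piece, its stable tame isomorphism class is given by a formula in terms of the Chekanov--Eliashberg differential, and its cobordism maps are determined up to homotopy by those of the separate pieces. In particular, the torsions of such a link are $0$, $1$ or $\infty$.
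\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chekanov--Eliashberg algebra $CE(\Leg)$ of a Legendrian $\Leg$ is a differential graded algebra (DGA) which counts holomorphic disks with one positive puncture \cite{Ch, EES}. Let $\Leg=\Leg_1\sqcup\dots\sqcup\Leg_N\subset\R_t\times W$ be partitioned into \emph{pieces}, each a union of components. Avdek \cite{Av} introduced a \emph{planar diagram algebra} $PDA$, which also counts disks with several positive punctures. It is the tensor algebra on a finite set of words of Reeb chords, with a filtration $\fil$ by the length of these words. His main theorem \cite[Theorem 1.1]{Av} asserts that $PDA$ is a DGA, that its filtered stable tame isomorphism class is a Legendrian isotopy invariant, and that partitioned exact cobordisms induce morphisms which are well defined up to chain homotopy.

In this article we correct that theorem, refine it, and compute the invariant for all links in $\R^{2n-1}$. A correction is needed for the following reason.

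\begin{prop}\label{Prop:Failure}
For each $N\geq 2$ there is a Legendrian link in standard $\R^3$, with $N$ pieces, for which the operator $\partial$ on the tensor algebra $PDA$ has $\partial^2\neq 0$.
\end{prop}

The fault lies in the rule which puts all outputs of a disk in one linear order. We use one linear order for each piece instead, and call the resulting monomials \emph{weaves}. This gives a non-commutative algebra $\A(\Leg)$, built from the same words and disks as $PDA$. Forgetting the orders gives Avdek's commutative algebra $PDA^{\com}$. Stable tame isomorphisms in the setting of weaves are defined in \S\ref{Sec:Basic}. Coefficients are in $\F=\Z/2\Z$ throughout.

\begin{thm}\label{Thm:Main}
Let $(W,\beta)$ be an exact symplectic manifold with finite geometry at infinity and let $\Leg\subset\R_t\times W$ be a partitioned Legendrian. Then $\A(\Leg)$ is a max-filtered DGA, equal to $CE(\Leg)$ when $N=1$. Up to stable tame isomorphism it depends only on the Legendrian isotopy class of the partitioned Legendrian. The isomorphisms preserve $\fil$ and, simultaneously, the subalgebras belonging to all $2^N$ unions of pieces.

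A partitioned exact Lagrangian cobordism $L$ with ends $\Leg^{\pm}$ induces a morphism $\Phi_L:\A(\Leg^+)\to\A(\Leg^-)$ which preserves the same structures.
\end{thm}

We next ask which steps of the filtration carry information. Two pieces are \emph{horizontally displaceable} if a Hamiltonian isotopy of $W$ moves the projection of one off the projection of the other. Let $\Gamma(\Leg)$ be the graph on $\{1,\dots,N\}$ whose edges are the pairs of distinct pieces which are not horizontally displaceable. As in \cite{Av}, the torsion $\tau_A$ is the supremum of the $\ell$ for which $\fil^\ell\A$ has an augmentation, and $\tau_H$ is the supremum of the $\ell$ for which $H(\fil^\ell\A)\neq0$.

\begin{thm}\label{Thm:Collapse}
Let $\ell\geq3$. If $\Gamma(\Leg)$ has no cycle of length $\ell$, then $\fil^{\ell-1}\A(\Leg)$ is a deformation retract of $\fil^{\ell}\A(\Leg)$. Consequently, for $\A(\Leg)$ as well as for $PDA^{\com}$,
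\begin{equation*}
\tau_A,\tau_H\in\{0,1,\infty\}\cup\{\ell-1 : \Gamma(\Leg)\text{ has a cycle of length }\ell\}.
\end{equation*}
This is sharp: for every graph $\Gamma$ with a cycle of length $\ell$, there is a link in the contactization of a surface with $\Gamma(\Leg)=\Gamma$ and $\tau_A=\tau_H=\ell-1$.
\end{thm}

In standard $\R^{2n-1}$ the graph has no edges. So no link in $\R^{2n-1}$ has finite torsion greater than $1$, which was left open for $\R^3$ in \cite[\S 6.4]{Av}. In this situation we can describe the whole invariant.

\begin{thm}\label{Thm:Model}
Suppose that $\Gamma(\Leg)$ has no edges, as holds for every partitioned Legendrian in $\R^{2n-1}$.
\begin{enumerate}
\item $\A(\Leg)$ is stable tame isomorphic to the algebra $\B(\Leg)$ of Equation \eqref{Eq:Model}, which is written down from the differential of $CE(\Leg)$ and the partition alone.
\item Augmentations $\epsilon_i$ of the $CE(\Leg_i)$ extend to an augmentation of $\A(\Leg)$ if and only if, for all $i\neq j$, the linearized complex of chords from $\Leg_i$ to $\Leg_j$ is acyclic.
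\item A morphism out of $\A(\Leg)$ is determined up to filtered chain homotopy by the DGA homotopy classes of its restrictions to the $CE(\Leg_i)$.
\end{enumerate}
\end{thm}

By (3), if $L$ has positive end $\Leg$, the homotopy class of $\Phi_L$ depends only on the exact Lagrangian isotopy classes of the separate pieces $L_i$. The pieces may pass through one another during these isotopies.

\subsection{Background and motivation}

The disks we count are the admissible disks of Ekholm's rational symplectic field theory \cite{Ek}. The words, the planar diagrams and the filtration are Avdek's. For links in $\R^3$, disks with arbitrary positive punctures enter the theories of Ng \cite{Ng1, Ng2}, which have a different algebraic form. The purpose of the torsions is to obstruct fillings in which the pieces bound disjoint Lagrangians. Theorem \ref{Thm:Model}(2) shows that in $\R^{2n-1}$ the obstruction given by $\tau_A$ is a condition on pairs of pieces, once augmentations of the pieces are chosen.

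\subsection{Overview of the arguments}

The planar diagram of a word has one boundary arc for each piece it visits. An inscribed disk cuts the diagram into output regions, and the regions which meet a given arc are ordered along it. These orders are compatible with further subdivision, and this is what the proof of $\partial^2=0$ requires.

The collapse comes from duality. Disks with two positive punctures define a map $B$ from the complex of chords going from $\Leg_i$ to $\Leg_j$ to the dual of the complex of chords going back. For a displaceable pair, $B$ is a homotopy equivalence. On the other hand, the words of length two form a null-homotopy of $B$. So over $\fil^2\A$ both complexes are contractible, and longer words which use this pair of pieces can be cancelled.

\subsection{Comparison with existing work}

The duality just mentioned goes back to Ekholm, Etnyre and Sabloff \cite{EESa}. With coefficients in the Chekanov--Eliashberg algebras it is the acyclicity of Legout's Rabinowitz bimodule \cite{Le}. We need a simple homotopy version, which we prove in \S\ref{Sec:Duality}. The algebra $\B(\Leg)$ is obtained by adjoining contractions, as in Drinfeld's quotient construction \cite{Dr}. Weaves are a variant of Viennot's heaps \cite{Vi} in which cyclic order relations are allowed. Our invariance proof extracts stable tame isomorphisms from short cobordisms. For $CE$ this method is due to Dimitroglou Rizell and Sullivan \cite{DRS}, and it is applied to handle slides in \cite[Appendix A]{Av}.

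Some parts of \cite{Av} are not recovered here. We do not treat coefficients twisted by $H_1(\Leg)$. We prove homotopy invariance of $\Phi_L$ only when $\Gamma(\Leg^+)$ has no edges. Finally, $\A(\Leg)$ is not a tensor algebra, and we make no claim about the bilinearized theories of \cite[\S 5]{Av}.

\subsection{Organization of this article}

\S\ref{Sec:Setup} recalls the geometric objects and the analytic results we use. \S\ref{Sec:Weaves} defines $\A(\Leg)$ and $\Phi_L$, and \S\ref{Sec:Algebra} develops the algebra. \S\ref{Sec:Computations} proves Proposition \ref{Prop:Failure} and Theorems \ref{Thm:Collapse} and \ref{Thm:Model}. Invariance is proved in Appendix \ref{App}. Section numbers in citations of \cite{Av} refer to the arXiv version.

\section{Geometric setup, words, and disks}\label{Sec:Setup}

\subsection{Conventions}

We follow \cite[\S 2]{Av}. The contact form is $\alpha=dt+\beta$, we assume $c_1(W)=0$, and Legendrians are closed and oriented. A cobordism is an embedded, oriented, exact Lagrangian $L\subset\R_s\times\R_t\times W$ with cylindrical ends, such that $e^s\alpha|_L$ has a primitive which is constant on each of the two ends. It is partitioned if $L=\bigsqcup L_i$, where $L_i$ has ends $\Leg_i^{\pm}$. Pieces may be empty. Words carry the $\Z/2\Z$ grading of \cite[\S 2.4]{Av}. All maps and bases below are homogeneous, and we usually omit degrees.

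A Reeb chord has \emph{type} $(i,j)$ if it starts on $\Leg_i$ and ends on $\Leg_j$. It is \emph{pure} if $i=j$ and \emph{mixed} otherwise. The oriented boundary of a holomorphic disk runs forwards along the chord at a positive puncture and backwards at a negative one. The cyclic sequence of signed chords of a disk is its \emph{boundary word}. By Stokes' theorem, every disk has a positive puncture.

\subsection{Words and inscriptions}

A \emph{word} of length $\ell$ is a sequence $w=(\kappa_1\cdots\kappa_\ell)$ in which $\kappa_k$ has type $(i_{k-1},i_k)$, where $i_1,\dots,i_\ell$ are distinct and $i_0=i_\ell$. Its \emph{support} is $S(w)=\{i_1,\dots,i_\ell\}$. Its \emph{planar diagram} $\PD(w)$ is a $2\ell$-gon whose sides, counterclockwise, are $\kappa_1$, an arc labelled $i_1$, $\kappa_2$, an arc labelled $i_2$, and so on.

An \emph{inscription} of a boundary word in $\PD(w)$ is an isotopy class of subpolygons with that boundary word, subject to three conditions. The positive chords are the corresponding sides of $\PD(w)$. The negative chords are properly embedded arcs. The remaining sides lie in the arcs of $\PD(w)$ with the corresponding labels. A \emph{configuration} is a collection of disjoint inscriptions, each with a positive chord. It is \emph{full} if it uses every chord of $w$.

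\subsection{Moduli spaces}

A disk is \emph{admissible} in either of two cases. In the first, all its punctures are pure and exactly one is positive. In the second, it has mixed punctures, these cut the boundary into arcs on pairwise distinct pieces, and all its pure punctures are negative. Disks which can be inscribed are admissible \cite[\S 3.4]{Av}.

On the symplectization we use the cylindrical lift of a compatible almost complex structure $J_W$ on $W$. All $J_W$ agree outside of compact sets. We use the following facts, for which see \cite[Appendix B]{Ek}, \cite[Proposition 2.3]{EES}, \cite[Theorem 2.1]{DR} and the summary in \cite[\S\S 3.3--3.7]{Av}. They do not involve any ordering of outputs.

\begin{prop}\label{Prop:Analysis}
After an arbitrarily small perturbation of $\Leg$, its chords are non-degenerate and there is a $J_W$ satisfying (1) and (2) below. We call such a pair \emph{regular}.
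\begin{enumerate}
\item Modulo translation, admissible disks on $\R\times\Leg$ project bijectively to the corresponding $J_W$-holomorphic polygons in $W$.
\item The admissible disks of index at most $0$ are the trivial strips. Modulo translation there are finitely many of index $1$, and those of index $2$ with a given boundary word form a $1$-manifold. It is compactified by one boundary point for each pair of index $1$ disks which glue along a chord to that boundary word.
\end{enumerate}
For a cobordism $L$ with regular ends, the following holds after a generic small, compactly supported perturbation of the almost complex structure.
\begin{enumerate}\setcounter{enumi}{2}
\item There are no admissible disks of negative index and finitely many of index $0$. Those of index $1$ with a given boundary word form a $1$-manifold. It is compactified by one boundary point for each connected two-level building with that boundary word which consists of index $0$ disks on $L$, one index $1$ disk on $\R\times\Leg^+$ or $\R\times\Leg^-$, and trivial strips.
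\end{enumerate}
\end{prop}

\section{Weaves, differentials, and cobordism morphisms}\label{Sec:Weaves}

\subsection{Weaves}

Let $X$ be a finite graded set of \emph{letters}, each with a non-empty support $S(x)\subset\{1,\dots,N\}$.

\begin{defn}
A \emph{weave} is a finite set of vertices labelled by letters together with, for each $i$, a linear order on the vertices whose support contains $i$. This ordered set is \emph{strand $i$}. We write $\W(X)$ for the vector space with basis the isomorphism classes of weaves. It is an algebra under concatenation of each strand, and the unit is the empty weave.
\end{defn}

The support of a weave is the union of the supports of its vertices. For $Q=\W(X)$, let $Q_S$ be spanned by the weaves with support in $S$. Let $\fil^\ell Q$ be spanned by those in which each vertex has support of size at most $\ell$. Then $\fil^\ell Q\cdot\fil^{\ell'}Q\subset\fil^{\max(\ell,\ell')}Q$, so $Q$ is max-filtered in the sense of \cite{Av}. For $N=1$ it is the tensor algebra on $X$.

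A weave $m$ with support in $S(x)$ can be \emph{substituted} for a vertex labelled $x$: on each strand $i\in S(x)$, replace the vertex by strand $i$ of $m$. Substitution is associative, and substitutions at different vertices commute. An assignment $x\mapsto f(x)\in\W(X')_{S(x)}$ defines a \emph{morphism} $\W(X)\to\W(X')$, by substituting at all vertices and expanding multilinearly. An assignment $x\mapsto\partial x\in\W(X)_{S(x)}$ defines a \emph{derivation}, by summing over substitutions at one vertex. We use these two terms only in this sense.

Morphisms are algebra maps and derivations obey the Leibniz rule. Both preserve all $Q_S$ and $\fil^\ell Q$. The identities $\partial^2=0$ and $f\partial=\partial' f$ hold as soon as they hold on letters.

\begin{defn}
A \emph{woven DGA} is a $\W(X)$ with a derivation of degree $-1$ and square zero. Morphisms of woven DGAs are required to be chain maps. An \emph{augmentation} is a morphism to $\W(\emptyset)=\F$.
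\end{defn}

Forgetting the orders maps $\W(X)$ onto the free commutative algebra on $X$. Morphisms and derivations descend to this \emph{commutative quotient}, which has the same augmentations.

\subsection{The weave of a configuration}

Let $I$ be a configuration in $\PD(w)$. We call the components of its complement \emph{regions}. A region meets each arc of $\PD(w)$ in at most one interval. Otherwise a path in the region joining two such intervals would cut off an inscribed polygon without a positive chord.

So each region is the planar diagram of a word. We choose the first chord of this word so that its arcs occur in the same linear order as in $w$, which is the convention of \cite[\S 3.2]{Av}. Define the weave $m(I)$ as follows. Its vertices are the regions, labelled by their words. Strand $i$ lists the regions which meet the arc labelled $i$, in counterclockwise order along that arc.

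\begin{lemma}\label{Lemma:Substitution}
Let $I'$ be a configuration in a region $R$ of $I$. Substituting $m(I')$ for the vertex $R$ of $m(I)$ gives $m(I\cup I')$, where polygons which share a chord are merged.
\end{lemma}

\begin{proof}
On both sides the vertices are the regions of $I\cup I'$. The order of the arcs of $R$ is inherited from $w$, so the labels agree. If $R$ meets arc $i$, it does so in one interval. The regions of $I'$ therefore take the place of $R$ on strand $i$, in their order along this interval.
\end{proof}

\subsection{Definition of $\partial$ and $\Phi_L$}

Let $\A(\Leg)$ be the algebra of weaves whose letters are the words of $\Leg$. Define a derivation and a morphism by
\begin{equation*}
\partial w=\sum_{u}m(u),\qquad \Phi_L(w)=\sum_{I}m(I).
\end{equation*}
The first sum runs over index $1$ disks $u$ on $\R\times\Leg$, modulo translation, inscribed in $\PD(w)$. The second runs over full configurations $I$ of index $0$ disks on $L$.

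\begin{thm}\label{Thm:DGA}
We have $\partial^2=0$ and $\Phi_L\partial=\partial\Phi_L$.
\end{thm}

\begin{proof}
We follow the scheme of \cite[\S 4]{Av}, with Lemma \ref{Lemma:Substitution} in place of the ordering rule used there.

A term of $\partial^2w$ consists of an inscribed disk $u_1$ and a disk $u_2$ inscribed in a region $R$ of $u_1$. It contributes $m(u_1\cup u_2)$. Exactly one side of $R$ is a negative chord of $u_1$. If $u_2$ does not use this side, the two disks form a configuration in $\PD(w)$. Exchanging them is a free involution on such terms which preserves the weave, so these terms cancel. If $u_2$ does use this side, the disks glue to an inscribed boundary word, and the weave depends only on that inscription. For a fixed inscription, these terms are the boundary points of the compact $1$-manifold in Proposition \ref{Prop:Analysis}(2), so they cancel too.

A term of $\Phi_L\partial w$ consists of a disk $u$ on $\R\times\Leg^+$ and a full configuration of disks on $L$ in each region of $u$. A term of $\partial\Phi_Lw$ consists of a full configuration of disks on $L$ and a disk $u$ on $\R\times\Leg^-$ in one of its regions. In either case, merge $u$ with the disks that share a chord with it. The result is a full configuration $I$ in $\PD(w)$ with one distinguished polygon, and the term contributes $m(I)$. Fix $I$, its distinguished polygon, and the index $0$ disks in its other polygons. The corresponding terms are then exactly the buildings of Proposition \ref{Prop:Analysis}(3) for the distinguished boundary word. Their number is even.
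\end{proof}

By construction, $\A(\Leg)_S=\A(\bigcup_{i\in S}\Leg_i)$ and $\fil^1\A(\Leg)=\bigotimes_i CE(\Leg_i)$. On $CE(\Leg_i)$ the morphism $\Phi_L$ is the usual cobordism map of $L_i$. The commutative quotient of $\A(\Leg)$ is $PDA^{\com}$, understood as a free commutative algebra.

\section{Woven DGAs and their equivalences}\label{Sec:Algebra}

\subsection{Basic definitions}\label{Sec:Basic}

We write $Q\langle Z\rangle$ for a woven DGA obtained from $Q$ by adjoining a set $Z$ of letters. An \emph{elementary automorphism} sends one letter $x$ to $x+v$, where $v$ has support in $S(x)$ and does not involve $x$, and fixes the other letters. A \emph{tame isomorphism} is a composition of elementary automorphisms and support preserving bijections of letters. A \emph{stabilization} adjoins letters $e,e'$ of equal support with $\partial e=e'$. \emph{Stable tame isomorphism} is the equivalence relation generated by tame isomorphisms of woven DGAs and stabilizations. It is \emph{relative to} a subalgebra if each step fixes that subalgebra. All of this descends to commutative quotients.

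Morphisms $f_0,f_1$ are \emph{homotopic} if $f_0+f_1=\partial K+K\partial$ for a linear map $K$ which preserves all $Q_S$ and $\fil^\ell Q$. We say that $Q\subset Q'$ is a \emph{deformation retract} if there is a morphism $r:Q'\to Q$ which fixes $Q$ and is homotopic to $\Id_{Q'}$. This relation is transitive.

\begin{lemma}\label{Lemma:Retract}
Let $Q'=Q\langle Z\rangle$, where all $z\in Z$ have the same support $S$. Let $E\subset Q'_S$ be spanned by the weaves with exactly one vertex in $Z$, and suppose that $\partial Z\subset E$. Suppose there are elements $k(z)\in E$ with $\partial k(z)+k(\partial z)=z$, where $k$ acts on $E$ by substitution at the vertex in $Z$. Then $Q$ is a deformation retract of $Q'$, with $r(Z)=0$. In particular, a woven DGA is a deformation retract of its stabilizations.
\end{lemma}

\begin{proof}
Choose $i\in S$. All vertices in $Z$ lie on strand $i$. Let $K$ substitute $k(z)$ for the first of them, and let $K$ vanish on $Q$. Applying $\partial$ at any vertex preserves the number and the order of the vertices in $Z$. So in $\partial K+K\partial$ the terms in which $\partial$ acts away from the first of them cancel. The remaining terms substitute $\partial k(z)+k(\partial z)=z$ for $z$. Thus $\partial K+K\partial=\Id+r$, and $K$ preserves the filtrations since $k(z)\in Q'_S$. For a stabilization take $k(e')=e$ and $k(e)=0$.
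\end{proof}

\subsection{A criterion for stable tame isomorphism}

Suppose that letters carry \emph{weights} in a totally ordered set, and that letters of equal weight have equal support. A morphism or derivation $f$ is \emph{triangular} if $f(x)=f_{\mathrm{lin}}(x)+v_x$ for each letter $x$, where $f_{\mathrm{lin}}(x)$ is a linear combination of letters of the same weight as $x$, and $v_x$ involves only letters of smaller weight. A triangular morphism with $f_{\mathrm{lin}}$ invertible is tame: after a linear change of letters it is a composition of maps $x\mapsto x+v_x$. Its inverse is again triangular.

\begin{lemma}\label{Lemma:Tame}
Let $Q,Q'$ have triangular differentials and let $f:Q\to Q'$ be a triangular morphism. If $f_{\mathrm{lin}}$ is a quasi-isomorphism for the differentials $\partial_{\mathrm{lin}}$, then $Q$ and $Q'$ are stable tame isomorphic.
\end{lemma}

\begin{proof}
We first destabilize, in the manner of \cite{Ch}. In each weight choose a basis consisting of elements $e,e',x$ with $\partial_{\mathrm{lin}}e=e'$ and $\partial_{\mathrm{lin}}x=0$. Replacing each letter $e'$ by $\partial e$ is a triangular change, after which $\partial e=e'$.

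We arrange, by induction on weight, that the letters $x$ generate a woven sub-DGA. Suppose this is done below the weight of $x$. The letters of smaller weight then generate an iterated stabilization of the algebra on the smaller $x$'s, and $\partial x$ is a cycle in it. By Lemma \ref{Lemma:Retract}, $\partial x=r\partial x+\partial K\partial x$, and $K\partial x$ has support in $S(x)$. Replace $x$ by $x+K\partial x$, whose differential is $r\partial x$.

So after a triangular change of letters, $Q$ is an iterated stabilization of a woven DGA $Q_0$ with $\partial_{\mathrm{lin}}=0$. Define $Q_0'$ in the same way. The composition $Q_0\to Q\to Q'\to Q_0'$ is triangular. Its linear part is a quasi-isomorphism between complexes with zero differential, hence invertible. The composition is therefore a tame isomorphism.
\end{proof}

\subsection{Twisted complexes}

Let $R$ be an associative DGA over $\F$. A \emph{twisted complex} is a square matrix $D$ over $R$ with $\partial D=D^2$. For twisted complexes $D,D'$ and a matrix $Y$ of the appropriate size, put
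\begin{equation*}
dY=\partial Y+DY+YD'.
\end{equation*}
Then $d^2=0$, and $d$ obeys the Leibniz rule for matrix products. We call $D$ \emph{contractible} if $dH=1$ for some $H$. If $D$ or $D'$ is contractible, then every closed $Y$ is exact, with primitive $HY$ or $YH$.

Let $\sim$ be the equivalence relation generated by two moves. The first is the change of basis $D\mapsto(\partial P+PD)P^{-1}$, where $P$ is an elementary or permutation matrix. The second is direct sum with $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We write $D\sim\emptyset$ if $D$ is equivalent to the empty matrix. Both moves preserve contractibility, and DGA maps preserve $\sim$.

\begin{lemma}\label{Lemma:Split}
\begin{enumerate}
\item If $Y$ is exact, then $\left(\begin{smallmatrix}D&Y\\0&D'\end{smallmatrix}\right)\sim D\oplus D'$.
\item If $D$ is block triangular, and its diagonal blocks have entries in $\F$ and are acyclic, then $D\sim\emptyset$.
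\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $Y=dV$ and change basis by $\left(\begin{smallmatrix}1&V\\0&1\end{smallmatrix}\right)$, a product of elementary matrices. In (2), each diagonal block is equivalent to $\emptyset$ by linear algebra, and (1) splits the blocks off one at a time.
\end{proof}

\subsection{Corner products}

Let $Q$ be a woven DGA and let $i\neq j$. For weaves $m\in Q_{\{i,j\}}$ and $n\in Q$, define $m*n$ by placing $m$ \emph{before} $n$ on strand $j$ and \emph{after} $n$ on strand $i$. This product obeys the Leibniz rule. It makes $Q_{\{i,j\}}$ an associative DGA, denoted $Q^{ij}$, and it makes $Q$ a left $Q^{ij}$-module. Morphisms respect these products, and $Q^{ji}=(Q^{ij})^{\mathrm{op}}$. Matrices over $Q^{ij}$ are always multiplied using $*$.

\begin{lemma}\label{Lemma:Corner}
Let $D$ be a contractible twisted complex over $Q^{ij}$ and let $S\supset\{i,j\}$. Let $Q'=Q\langle z\rangle$, where $z$ is a column of letters with support $S$ and
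\begin{equation*}
\partial z=D*z+v
\end{equation*}
for a column $v$ with entries in $Q_S$.
\begin{enumerate}
\item A tame change of the letters $z$ makes $v=0$.
\item $Q$ is a deformation retract of $Q'$.
\item If $D\sim\emptyset$, then $Q'$ is stable tame isomorphic to $Q$, relative to $Q$.
\end{enumerate}
When $S=\{i,j\}$, the same holds for a row $z$ with $\partial z=z*D+v$.
\end{lemma}

\begin{proof}
From $\partial^2z=0$ we get $\partial v=D*v$. If $dH=1$, then $\partial(H*v)=v+D*H*v$. So $z'=z+H*v$ satisfies $\partial z'=D*z'$, which proves (1). For (2), apply Lemma \ref{Lemma:Retract} with $k(z')=H*z'$. For (3), a change of basis is realized by the tame change $z'\mapsto P*z'$, and the second move is a stabilization. For rows, transpose and work over $Q^{ji}$. Transposition preserves contractibility and $\sim$.
\end{proof}

\section{Computations}\label{Sec:Computations}

\subsection{Failure of $\partial^2=0$ in the tensor algebra}

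\begin{proof}[Proof of Proposition \ref{Prop:Failure}]
In $(\R^3,dt-y\,dx)$ consider, near $x=0$, the $1$-jets of
\begin{equation*}
t=\tfrac12(x^2+3\varepsilon^2),\qquad t=\varepsilon x,\qquad t=-\tfrac12(x^2+3\varepsilon^2).
\end{equation*}
Call them the top, middle and bottom arcs. For $\varepsilon=0$ they meet in a triple point. For $\varepsilon>0$ they are disjoint and project to the lines $y=x$, $y=\varepsilon$, $y=-x$, which bound a triangle of area $\varepsilon^2$. Read counterclockwise, the triangle has a positive corner at the chord from bottom to top, a negative corner at the chord from middle to top, and a negative corner at the chord from bottom to middle. The actions are $3\varepsilon^2,\varepsilon^2,\varepsilon^2$.

Take two copies of the model with $\varepsilon=0$, having disjoint projections. Label the top, middle and bottom arcs $2,1,1$ in the first copy and $1,1,2$ in the second. Join the arcs labelled $i$ into a closed curve $\Leg_i$ by generic Legendrian arcs. Then pass to a small $\varepsilon>0$, cutting off the perturbation away from the two triple points. The resulting link has two small triangles, with boundary words
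\begin{equation*}
a^+\,(a')^-\,c^-,\qquad b^+\,(c')^-\,(b')^-.
\end{equation*}
Here $a,a'$ have type $(1,2)$, while $b,b'$ have type $(2,1)$, and $c,c'$ are distinct pure chords of $\Leg_1$. All other faces of the projection have area bounded below as $\varepsilon\to0$. A rigid disk is an immersed polygon and covers whole faces. So the two triangles are the only rigid disks whose positive punctures are all among these six chords.

The rule of \cite[\S 3.2]{Av} multiplies the outputs in the order in which they are first met along the boundary of $\PD(w)$, starting from the end of the first chord of $w$. For the words $(ab)$, $(a'b)$ and $(ab')$ the first arc is labelled $2$. The output of length two meets this arc and so precedes $(c)$ or $(c')$. Hence
\begin{equation*}
\partial(ab)=(a'b)(c)+(ab')(c'),\qquad \partial(a'b)=(a'b')(c'),\qquad \partial(ab')=(a'b')(c),
\end{equation*}
and $\partial(c)=\partial(c')=0$. Therefore
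\begin{equation*}
\partial^2(ab)=(a'b')\big((c')(c)+(c)(c')\big)\neq0.
\end{equation*}
For $N>2$, add distant unknots as further pieces.
\end{proof}

The same pattern occurs in the example of \cite[\S 6.5]{Av}, but there $c=c'$. In $\A(\Leg)$ we have $\partial(ab)=(a'b)(c)+(c')(ab')$ instead, and both terms of $\partial^2(ab)$ equal $(c')(a'b')(c)$.

\subsection{The matrices of a pair of pieces}\label{Sec:Matrices}

Write $\A=\A(\Leg)$ and fix $i\neq j$. Then $(\fil^1\A)^{ij}=CE(\Leg_j)\otimes CE(\Leg_i)^{\mathrm{op}}$. Let $a,a'$ denote chords of type $(i,j)$ and $b$ a chord of type $(j,i)$. Let $\mathbf c_i$ and $\mathbf c_j$ denote strings of negative pure chords on $\Leg_i$ and $\Leg_j$. We define three matrices over $(\fil^1\A)^{ij}$.
\begin{enumerate}
\item The $(a,a')$ entry of $D=D^{ij}$ is the sum of $\mathbf c_j\otimes\mathbf c_i$ over index $1$ disks with boundary word $a^+\mathbf c_j(a')^-\mathbf c_i$.
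\item $D'$ is the transpose of $D^{ji}$.
\item The $(a,b)$ entry of $B$ is the sum of $\mathbf c_j\otimes\mathbf c_i$ over index $1$ disks with boundary word $a^+\mathbf c_j\,b^+\mathbf c_i$.
\end{enumerate}
Thus $D$ records the monomials $\mathbf c_ja'\mathbf c_i$ of the Chekanov--Eliashberg differential of $a$ which contain exactly one mixed chord. It is strictly triangular for the action.

Translate $\Leg_j$ in the $t$ direction until it lies entirely above $\Leg_i$. The polygons in $W$ are unchanged, while each chord $b$ becomes a chord of type $(i,j)$ and its punctures change sign. No polygon has a positive puncture at such a reversed chord and a negative one at some $a$, since before the translation it would have had no positive puncture. So by Proposition \ref{Prop:Analysis}(1), the matrix $D^{ij}$ of the translated link is
\begin{equation*}
M=\begin{pmatrix}D&B\\0&D'\end{pmatrix}.
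\end{equation*}
The Chekanov--Eliashberg differential of that link squares to zero. Hence $M$, $D$ and $D'$ are twisted complexes and $dB=0$. The following is proved in \S\ref{Sec:Duality}.

\begin{prop}\label{Prop:Duality}
If $\Leg_i$ and $\Leg_j$ are horizontally displaceable, then $M\sim\emptyset$ over $(\fil^1\A)^{ij}$.
\end{prop}

We now express $\partial$ through these matrices. Let $w=(\kappa_1\cdots\kappa_\ell)$ with $\ell\geq2$. Suppose that a region of an inscribed disk meets all $\ell$ arcs. Then the disk lies between one chord $\kappa_k$ and a parallel negative chord, and its other punctures are pure. If $\kappa_k$ has type $(i,j)$, the pure outputs precede this region on arc $j$ and follow it on arc $i$. Therefore
\begin{equation}\label{Eq:Leading}
\partial(\kappa_1\cdots\kappa_\ell)=\sum_{k=1}^{\ell}\sum_{\kappa}D_{\kappa_k\kappa}*(\kappa_1\cdots\kappa_{k-1}\,\kappa\,\kappa_{k+1}\cdots\kappa_\ell)+v,\qquad v\in\fil^{\ell-1}\A,
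\end{equation}
where the $k$th summand uses the matrix and the corner product of the type of $\kappa_k$. For $\ell=2$, the term $v$ counts the disks which use both chords. So the matrix $G=G^{ij}$, whose $(a,b)$ entry is the letter $(ab)$, satisfies
\begin{equation}\label{Eq:G}
\partial G=DG+GD'+B
\end{equation}
over $(\fil^2\A)^{ij}$. In other words, $dG=B$.

\begin{lemma}\label{Lemma:Contractible}
If $\Leg_i$ and $\Leg_j$ are horizontally displaceable, then $D^{ij}$ is contractible over $(\fil^2\A)^{ij}$.
\end{lemma}

\begin{proof}
By \eqref{Eq:G} and Lemma \ref{Lemma:Split}(1), $M\sim D\oplus D'$ over this algebra. By Proposition \ref{Prop:Duality}, $D\oplus D'$ is contractible. A diagonal block of a contraction contracts $D$.
\end{proof}

\subsection{Collapse of the filtration}

\begin{proof}[Proof of Theorem \ref{Thm:Collapse}]
Suppose that $\Gamma(\Leg)$ has no cycle of length $\ell\geq3$. For each sequence $(i_1,\dots,i_\ell)$ of distinct labels, choose $k$ such that $\{i_{k-1},i_k\}$ is not an edge. Group the words with this sequence of labels into \emph{blocks}, two words lying in the same block if they differ only in the $k$th chord. Adjoin the blocks to $\fil^{\ell-1}\A$ one at a time, in increasing order of the total action of the other $\ell-1$ chords.

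Let $z$ be the column of words in a block. By \eqref{Eq:Leading} we have $\partial z=D^{i_{k-1}i_k}*z+v$, where $v$ involves only shorter words and earlier blocks. As $\ell-1\geq2$, Lemma \ref{Lemma:Contractible} shows that the matrix is contractible over the algebra built so far. By Lemma \ref{Lemma:Corner}(2), each stage is a deformation retract of the next. This proves the first assertion.

The retraction is a morphism $\fil^\ell\A\to\fil^{\ell-1}\A$, and it descends to commutative quotients. Augmentations pull back along it, and if $1$ is exact in its source then $1$ is exact in its target. So none of the torsions equals $\ell-1$.

For sharpness we extend the construction of \cite[\S 6.4]{Av}. Take a thin neighborhood of a convex $\ell$-gon $\Delta$ in the plane. Prolong the sides of $\Delta$ to its boundary and label them by the vertices of the given cycle. For each other edge $\{i,j\}$ of $\Gamma$, take a separate disk containing two arcs, labelled $i$ and $j$, which cross once. For an isolated vertex take a disk with one arc. Attach oriented bands joining the arcs labelled $i$ into one circle $\lambda_i$, and add cylindrical ends to obtain a surface $W$.

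The $\lambda_i$ are independent in $H_1(W)$, so the area form has a primitive $\beta$ with $\int_{\lambda_i}\beta=0$ for all $i$. Lift each $\lambda_i$ to a Legendrian $\Leg_i$. The jumps in height at the corners of $\Delta$ add up to its area. After generic translations of the lifts, chosen so that every jump is positive, we have a link for which all corners of $\Delta$ are positive. Circles joined by an edge of $\Gamma$ meet once, so they cannot be displaced, and other pairs are disjoint. Thus $\Gamma(\Leg)=\Gamma$.

The only bounded component of $W\setminus\bigcup\lambda_i$ is the interior of $\Delta$, so a non-constant polygon is a branched cover of $\Delta$. There are no pure chords, so an admissible polygon has at most one boundary arc on each $\lambda_i$. It therefore has degree one and is $\Delta$ itself. It follows that $\partial=0$ on $\fil^{\ell-1}\A$, while $\partial w=1$ for a word $w$ formed by the corners of $\Delta$. Hence $\tau_A=\tau_H=\ell-1$.
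\end{proof}

The values $0$, $1$ and $\infty$ are attained in $\R^3$ by a stabilized knot, the Hopf link with two pieces \cite[\S 6.2]{Av}, and the standard unknot.

\begin{rmk}
The deformation retraction cannot in general be improved to a stable tame isomorphism. The sum of $(-1)^{|x|}$ over the letters with a given support is a stable tame invariant. For a link in $\R^3$, the parity of a word is one plus its number of positive crossings \cite[\S 6.1]{Av}. So for three pieces the sum over the support $\{1,2,3\}$ is $6\lk(\Leg_1,\Leg_2)\lk(\Leg_2,\Leg_3)\lk(\Leg_3,\Leg_1)$, whereas for $\fil^2\A$ it is zero.
\end{rmk}

\subsection{A formula for the stable tame isomorphism class}

Define a woven DGA $\B(\Leg)$ by adjoining two kinds of letters to $\bigotimes_iCE(\Leg_i)$. For each $i\neq j$ we adjoin a square matrix $g^{ij}$ of letters with support $\{i,j\}$. Its rows and columns are indexed by the chords of type $(i,j)$, and its $(a,a')$ entry has degree $|a|-|a'|+1$. We also adjoin the words of length $\ell\geq3$. The differential is
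\begin{equation}\label{Eq:Model}
\partial g^{ij}=1+D^{ij}g^{ij}+g^{ij}D^{ij},\qquad
\partial(\kappa_1\kappa_2\cdots\kappa_\ell)=\sum_{\kappa}D_{\kappa_1\kappa}*(\kappa\,\kappa_2\cdots\kappa_\ell).
\end{equation}
Only disks with one positive puncture appear in these formulas.

\begin{proof}[Proof of Theorem \ref{Thm:Model}(1)]
Form the blocks of the previous proof for all $\ell\geq3$, always with $k=1$. Apply Lemma \ref{Lemma:Corner}(1) to them in turn, shorter words first. This tame change fixes $\fil^2\A$ and gives the longer words the differential \eqref{Eq:Model}.

It remains to replace each $G=G^{ij}$ by $g=g^{ij}$. The letters other than the entries of $G$ now generate a woven sub-DGA $Q$. Let $T$ be a matrix of new letters with support $\{i,j\}$, of the same size as $G$. Define $U=Q\langle G,g,T\rangle$ by
\begin{equation*}
dG=B,\qquad dg=1,\qquad dT=G+gB.
\end{equation*}
This is a woven DGA, because $d(G+gB)=B+B=0$. Written out, the last equation is
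\begin{equation*}
\partial T=G+DT+TD'+gB.
\end{equation*}
So replacing $G$ by $\partial T$ is a tame change, which exhibits $U$ as an iterated stabilization of $Q\langle g\rangle$. On the other hand,
\begin{equation*}
\partial\begin{pmatrix}g&T\end{pmatrix}=\begin{pmatrix}g&T\end{pmatrix}M+D\begin{pmatrix}g&T\end{pmatrix}+\begin{pmatrix}1&G\end{pmatrix}.
\end{equation*}
Adjoin the rows of $(g\ \,T)$ to $Q\langle G\rangle$ in increasing order of the action of the chord indexing them. Since $D$ is strictly triangular, each row $z$ satisfies $\partial z=z*M+v$, with $v$ in the algebra built so far. By Proposition \ref{Prop:Duality} and Lemma \ref{Lemma:Corner}(3), $U$ is stable tame isomorphic to $Q\langle G\rangle$ relative to $Q$. Repeating this for all $i\neq j$ gives a stable tame isomorphism between $\A(\Leg)$ and $\B(\Leg)$, relative to $\fil^1\A$.
\end{proof}

\subsection{Augmentations and morphisms}

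We continue to assume that $\Gamma(\Leg)$ has no edges. Recall that DGA maps $f_0,f_1$ out of $CE(\Leg_i)$ are \emph{DGA homotopic} if $f_0+f_1=\partial K+K\partial$ for a linear map $K$ with $K(xy)=K(x)f_1(y)+f_0(x)K(y)$.

\begin{prop}\label{Prop:Universal}
Let $Q$ be a woven DGA.
\begin{enumerate}
\item A morphism $f:\fil^1\A\to Q$ extends to $\A$ if and only if $f(D^{ij})$ is contractible over $Q^{ij}$ for all $i\neq j$.
\item Two morphisms $f_0,f_1:\A\to Q$ are homotopic if their restrictions $CE(\Leg_i)\to Q_{\{i\}}$ are DGA homotopic for every $i$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Necessity follows from Lemma \ref{Lemma:Contractible}. Conversely, extend $f$ to $\B(\Leg)$ by sending $g^{ij}$ to a contraction of $f(D^{ij})$ and the longer words to $0$. The preceding proof provides a morphism $\A\to\B(\Leg)$ which fixes $\fil^1\A$.

(2) We build a cylinder for $\A$ from the Baues--Lemaire cylinders \cite{BL} of the $CE(\Leg_i)$. Let $C$ be the woven DGA generated by two copies $\iota_0\A$ and $\iota_1\A$ of $\A$, and by a letter $\hat c$ for each pure chord $c$, with the support of $c$. Set
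\begin{equation*}
\partial\hat c=\iota_0c+\iota_1c+\Omega(\partial c),\qquad
\Omega(c_1\cdots c_m)=\sum_k\iota_0(c_1\cdots c_{k-1})\,\hat c_k\,\iota_1(c_{k+1}\cdots c_m).
\end{equation*}
Then $\partial\Omega+\Omega\partial=\iota_0+\iota_1$ on each $CE(\Leg_i)$, so $\partial^2=0$. The maps $f_0,f_1$ and $\hat c\mapsto K(c)$ define a morphism $C\to Q$. It therefore suffices to prove that $\iota_0$ and $\iota_1$ are homotopic.

Let $p:C\to\A$ be the morphism with $p\iota_0=p\iota_1=\Id$ and $p(\hat c)=0$. We claim that $\iota_0\A$ is a deformation retract of $C$. Granting this, $p$ is a homotopy inverse of $\iota_0$, so $\iota_1$ is homotopic to $\iota_0p\iota_1=\iota_0$.

Let $C_1\subset C$ be generated by $\iota_0\A$ and all $\iota_1c$ and $\hat c$ with $c$ pure. Replacing each $\iota_1c$ by $\partial\hat c$ is tame, because $\partial c$ involves only chords of smaller action. So $C_1$ is an iterated stabilization of $\iota_0\A$, and $p:C_1^{ij}\to\A^{ij}$ is a quasi-isomorphism. It sends $\iota_1D^{ij}$ to $D^{ij}$. Both matrices are strictly triangular, so by a finite filtration argument $p$ is also a quasi-isomorphism on square matrices with the differential $d$. The identity matrix is exact in the target by Lemma \ref{Lemma:Contractible}. Hence $\iota_1D^{ij}$ is contractible over $C_1^{ij}$.

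Now adjoin to $C_1$ the second copies of the words of length at least $2$, in blocks with $k=1$, ordered as before. By \eqref{Eq:Leading}, Lemma \ref{Lemma:Corner}(2) applies to each block. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Model}(2) and (3)]
Part (3) is Proposition \ref{Prop:Universal}(2). For part (2), take $Q=\F$ and $f=\bigotimes\epsilon_i$ in Proposition \ref{Prop:Universal}(1). Then $f(D^{ij})$ is the linearized differential on chords of type $(i,j)$, and a complex over $\F$ is contractible exactly when it is acyclic.
\end{proof}

Up to DGA homotopy, the Chekanov--Eliashberg map of a cobordism is independent of the almost complex structure, invariant under compactly supported exact isotopy, and compatible with concatenation. See \cite{Ek} and \cite[\S 3]{EHK}. Applying this to each $L_i$ gives the invariance of $\Phi_L$ stated after Theorem \ref{Thm:Model}. It also shows that the morphism of a concatenation with positive end $\Leg$ is homotopic to the composition of the morphisms.

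\begin{ex}
For the Hopf link, $D^{12}$ is the $1\times1$ zero matrix, so $\partial g^{12}=1$. For the trefoil and unknot of \cite[\S 6.5]{Av}, both mixed matrices have the form $\left(\begin{smallmatrix}0&c\\0&0\end{smallmatrix}\right)$ for one crossing $c$ of the trefoil. So an augmentation extends exactly when $\epsilon(c)=1$, in agreement with the calculation there.
\end{ex}

\appendix

\section{Proofs of invariance}\label{App}

\subsection{Short cobordisms}

Let $\Leg_*$ be a partitioned Legendrian with finitely many chords, possibly degenerate, and let $\Sigma$ be the set of their actions. The finite sums of elements of $\Sigma$ form a closed discrete set. Fix $\delta>0$ such that $q>e^{11\delta}p$ whenever $p<q$ are two such sums and $p$ has at most $N$ terms. For Legendrians in a small $C^\infty$ neighborhood $\mathcal U$ of $\Leg_*$, the action of each chord is within a factor $e^\delta$ of a unique element of $\Sigma$. We call this element the \emph{level} of the chord. The level of a collection of chords is the sum of their levels.

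A \emph{flat strip} is a disk with exactly two punctures, one positive and one negative, of the same level. Let $V^\sigma_{ij}(\Leg)$ be the vector space spanned by the chords of type $(i,j)$ and level $\sigma$, where $i=j$ is allowed.

\begin{prop}\label{Prop:Short}
Let $\mathcal U$ be sufficiently small. For any regular pairs $(\Leg,J_W)$ and $(\Leg',J_W')$ with $\Leg,\Leg'\in\mathcal U$, there is a partitioned cobordism $L$, with positive end $\Leg$ and negative end $\Leg'$, and a generic almost complex structure such that the following hold.
\begin{enumerate}
\item For each admissible disk on $\R\times\Leg$, $\R\times\Leg'$ or $L$, the level of the negative punctures is at most the level of the positive punctures.
\item Counting flat strips of index $1$ makes $V^\sigma_{ij}(\Leg)$ and $V^\sigma_{ij}(\Leg')$ chain complexes. Counting flat strips of index $0$ on $L$ gives a homotopy equivalence between them.
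\end{enumerate}
\end{prop}

\begin{proof}
In a standard neighborhood of $\Leg_*$, both Legendrians are $1$-jets of small functions. Linear interpolation gives an isotopy $\Leg(\tau)$ from $\Leg$ to $\Leg'$, generated by a small, compactly supported contact Hamiltonian $h_\tau$. Choose $\rho(s)$ equal to $1$ for $s\leq-\delta/2$ and to $0$ for $s\geq\delta/2$. Let $L(\tau)$ be the image of $\R\times\Leg$ under the time $\tau$ flow of $\rho(s)e^sh_\tau$. It has ends $\Leg$ and $\Leg(\tau)$, and for small $\mathcal U$ it is cylindrical outside the layer $|s|\leq\delta$. The Hamiltonian is homogeneous where $\rho$ is constant, so $e^s\alpha$ has a primitive on $L(\tau)$ which vanishes outside this layer.

Set $L=L(1)$. Running the isotopy backwards from $\Leg(\tau)$ to $\Leg$ gives cobordisms $\bar L(\tau)$ with the same properties. The concatenations of $L(\tau)$ and $\bar L(\tau)$ form a compactly supported deformation of the trivial cylinder, and each is cylindrical outside two layers.

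Use almost complex structures which send $\partial_s$ to $\partial_t$, preserve $\ker\alpha$ and are compatible with $d\alpha$ on it, and depend on $s$ only in the layers. Choose $\phi(s)$ with $\phi'>0$, with $\phi'=1$ on the layers, and with total variation less than $4\delta$ per layer. This is possible for every length of the neck between two layers. The form $d(e^\phi\alpha)$ tames our almost complex structures, and it still does so after the small compactly supported perturbations needed for transversality. On each of our cobordisms, $e^\phi\alpha$ has a primitive which vanishes at both ends. By Stokes' theorem, the negative action of a disk is at most $e^{8\delta}$ times its positive action. So its negative level is at most $e^{10\delta}$ times its positive level. An admissible disk has at most $N$ positive punctures, so the choice of $\delta$ gives (1). It gives (1) for all the concatenations as well.

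Consider a building which is a limit of flat strips in any of these cobordisms. Each component has exactly one positive puncture. Follow the components which lead from the positive puncture of the building to its negative puncture. Levels are positive, so by (1) none of these components has a second negative puncture, and none lowers the level. Thus the building is a chain of flat strips.

The usual continuation argument of Floer theory therefore applies to flat strips; compare \cite{DRS} and \cite[\S 3]{EHK}. The one-dimensional moduli spaces show that the counts in (2) define complexes and chain maps. For a long neck, gluing identifies the composition of the maps of $L$ and $\bar L(1)$ with the map of their concatenation. Counting flat strips of index $-1$ in the family of concatenations gives a chain homotopy from this map to that of the trivial cylinder, which is the identity. A chain of strips has only one component in the cobordism, so no multiple gluing of index $-1$ disks occurs. The other composition is treated in the same way.
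\end{proof}

\subsection{Stable tame invariance}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Theorem \ref{Thm:DGA}, only invariance remains. A generic isotopy has finitely many chords at each time \cite[\S 2.4]{EES}. Cover it by finitely many neighborhoods $\mathcal U$ as above, and choose regular pairs in consecutive overlaps. It then suffices to compare $\A(\Leg)$ and $\A(\Leg')$ in the situation of Proposition \ref{Prop:Short}. This includes a change of $J_W$ alone.

Let the weight of a word be the pair consisting of its level and its support. Order weights first by level, then by the size of the support, and then arbitrarily. By Proposition \ref{Prop:Short}(1), each weave in $\partial w$ or $\Phi_L(w)$ has total level at most that of $w$, and its support lies in $S(w)$. So all its vertices have smaller weight than $w$, unless it is a single vertex with the same level and support. Thus $\partial$ and $\Phi_L$ are triangular.

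In the exceptional case there is only one region and it meets every arc. Each disk of the configuration then has one positive and one negative puncture, and each is flat. For a fixed sequence of labels and levels, the words span
\begin{equation*}
V^{\sigma_1}_{i_0i_1}\otimes\dots\otimes V^{\sigma_\ell}_{i_{\ell-1}i_\ell}.
\end{equation*}
On this space $\partial_{\mathrm{lin}}$ is the tensor product differential, and $(\Phi_L)_{\mathrm{lin}}$ is the tensor product of the maps in Proposition \ref{Prop:Short}(2). It is a quasi-isomorphism by the K\"unneth formula, so Lemma \ref{Lemma:Tame} applies. Tame isomorphisms and stabilizations restrict to each $\fil^\ell\A$ and each $\A_S$ by their definitions.
\end{proof}

\subsection{Displaceable pairs}\label{Sec:Duality}

\begin{proof}[Proof of Proposition \ref{Prop:Duality}]
Discard the pieces other than $\Leg_i$ and $\Leg_j$. Lift the displacing Hamiltonian isotopy to a Legendrian isotopy, and translate $\Leg_j$ so far upwards that it stays above $\Leg_i$ throughout. Read backwards, this isotopy starts at a link without mixed chords and ends at the translated link of \S\ref{Sec:Matrices}. For a regular link $\Leg$ close to this isotopy, all mixed chords have type $(i,j)$. Write $M(\Leg)$ for its matrix $D^{ij}$. At the start this matrix is empty, and at the end it is $M$.

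As in the previous proof, it suffices to take $\Leg,\Leg',L$ as in Proposition \ref{Prop:Short} and to show that $M(\Leg)\sim\emptyset$ implies $M(\Leg')\sim\emptyset$. Define a matrix $Y$ in the same way as $D^{ij}$, but counting index $0$ disks on $L$. By Proposition \ref{Prop:Analysis}(3),
\begin{equation*}
\partial Y+\Phi_L(M(\Leg))\,Y+Y\,M(\Leg')=0.
\end{equation*}
Hence
\begin{equation*}
\widetilde M=\begin{pmatrix}\Phi_L(M(\Leg))&Y\\0&M(\Leg')\end{pmatrix}
\end{equation*}
is a twisted complex over $(\fil^1\A(\Leg'))^{ij}$. Order its basis by level. By Proposition \ref{Prop:Short}(1) it becomes block triangular, and its diagonal blocks count only flat strips. These blocks have entries in $\F$. They are the cones of the homotopy equivalences in Proposition \ref{Prop:Short}(2), so they are acyclic. By Lemma \ref{Lemma:Split}(2), $\widetilde M\sim\emptyset$.

By assumption $\Phi_L(M(\Leg))\sim\emptyset$. In particular this complex is contractible, so $Y$ is exact. Lemma \ref{Lemma:Split}(1) now gives
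\begin{equation*}
M(\Leg')\sim\Phi_L(M(\Leg))\oplus M(\Leg')\sim\widetilde M\sim\emptyset.\qedhere
\end{equation*}
\end{proof}

\end{document}
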